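\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{enumitem,booktabs,amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{propintro}[thmintro]{Proposition}

\theoremstyle{definition}
\newtheorem{defintro}[thmintro]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}

\title[Logarithmic Sobolev constants of symmetric spaces]{The logarithmic Sobolev constant and the spectral gap of compact symmetric spaces}
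\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The logarithmic Sobolev constant of a closed Riemannian manifold is at most its spectral gap. We determine the compact irreducible symmetric spaces on which the two numbers agree: they are exactly the round spheres. In particular, $\SU(2)$ is the only compact simple Lie group with this property.

The same classification holds for the Sobolev inequalities of every exponent up to the critical one. We also show that, on any closed manifold, equality bounds the multiplicity of the first eigenvalue in terms of the dimension and the Ricci curvature.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $M$ be a closed connected Riemannian manifold of dimension $n\geq 2$. We integrate against the Riemannian probability measure and write $\lambda_1$ for the first positive eigenvalue of the non-negative Laplacian $\Delta$. The \emph{logarithmic Sobolev constant} of $M$ is the largest number $\rho$ such that
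\[
\rho\int u^2\log\frac{u^2}{\|u\|_2^2}\leq 2\int|\nabla u|^2
\]
for all smooth $u\neq0$. By a theorem of Gross \cite{Gross}, it is also the largest number such that $e^{-t\Delta}\colon L^{q}\to L^{q'}$ is a contraction whenever $1<q<q'<\infty$ and $e^{2\rho t}\geq (q'-1)/(q-1)$.

This inequality is the limit as $p\to2$ of the Sobolev inequalities
\[
\Lambda_p\,\frac{\|u\|_p^2-\|u\|_2^2}{p-2}\leq\int|\nabla u|^2,
\]
where $\Lambda_p$ denotes the largest possible constant. We put $\Lambda_2=\rho$, and we always assume that $p$ is finite and $2\leq p\leq 2n/(n-2)$. Testing on functions close to a constant shows that $\Lambda_p\leq\lambda_1$. It is convenient to have a name for the case of equality.

\begin{defintro}
The manifold $M$ is \emph{$p$-tight} if $\Lambda_p=\lambda_1$.
\end{defintro}

Thus $M$ is $2$-tight when the spectral gap alone gives the optimal time for hypercontractivity, as it does for the Gaussian measure. The basic compact example is the following.

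\begin{thmintro}[Mueller--Weissler \cite{MW}, Bidaut-V\'eron--V\'eron \cite{BVV}, Beckner \cite{Beckner}]\label{thm:sphere}
A round sphere is $p$-tight for every $p$.
\end{thmintro}

The comparison of $\rho$ with $\lambda_1$ on closed manifolds goes back to Rothaus \cite{Rothaus81}, who took up the case of compact Lie groups in \cite{Rothaus86}. The criterion of Bakry and \'Emery \cite{BE} and its refinements \cite{Rothaus86,DEL} give lower bounds for $\rho$ and $\Lambda_p$. On the classical groups they determine $\rho$ up to a bounded factor; see \cite{SC94,SC10,Ledoux}. Improved lower bounds on K\"ahler manifolds were obtained recently in \cite{CWW}. The parallel question of equality for finite Markov chains is studied in \cite{CLS}, and it was settled for cycles by Frank and Ivanisvili \cite{FI}.

In the opposite direction, there is a classical obstruction: on a tight manifold, every first eigenfunction has vanishing third moment. This rules out the projective spaces. It says nothing about $\SO(m)$ for even $m$, about $\Sp(m)$, about $\SU(m)$ for $m\geq4$, or about many other symmetric spaces of higher rank, where an isometry changes the sign or the phase of the first eigenfunctions. As far as we know, the question of equality had not been decided for these spaces. We answer it for all irreducible symmetric spaces of compact type, whether simply connected or not.

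\begin{thmintro}[see Thm.~\ref{thm:main}]
Let $M$ be an irreducible symmetric space of compact type which is not a round sphere. Then $\rho<\lambda_1$ and, more generally, $\Lambda_p<\lambda_1$ for every $p$.
\end{thmintro}

In particular, a compact connected simple Lie group with a bi-invariant metric satisfies $\rho=\lambda_1$ only if it is $\SU(2)$. We do not compute $\rho$ in the remaining cases.

The proof is local: we find functions arbitrarily close to a constant which violate the inequality with constant $\lambda_1$. This requires an expansion to fourth order. Expansions of this kind appear in the study of degenerate stability of Sobolev inequalities, for instance in \cite{Frank}. The first consequence we draw is that the first eigenfunctions of a tight manifold have smaller fourth moment than a Gaussian variable of the same variance.

\begin{propintro}[see Cor.~\ref{cor:moments}]
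If $M$ is $p$-tight for some $p$, then every non-zero real first eigenfunction $f$ satisfies $\int f^4<3(\int f^2)^2$.
\end{propintro}

Together with character theory, this is enough for Lie groups. For most of the other symmetric spaces, we average the fourth-order condition over a random first eigenfunction and apply Bochner's formula. The outcome does not involve any symmetry.

\begin{thmintro}[see Thm.~\ref{thm:mult}]
Let $M$ be a closed $n$-manifold with $\Ric\geq\kappa$. If $M$ is $p$-tight for some $p$, then the multiplicity of $\lambda_1$ is at most $(3-2\kappa/\lambda_1)\,n$.
\end{thmintro}

On the round sphere this bound equals $n+2$, while the multiplicity is $n+1$. The spaces which survive this test include $\SU(m)/\SO(m)$, $\Sp(r)/\U(r)$ and several families of Grassmannians. For them we compute moments of the first zonal spherical function.

Section \ref{sec:general} contains the necessary conditions for tightness on an arbitrary closed manifold. In Section \ref{sec:symm} we list the possible first eigenspaces of a symmetric space and exclude them in turn. Section \ref{sec:beyond} gives consequences for products, for K\"ahler--Einstein manifolds and for a semilinear equation.

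\section{The first eigenspace of a tight manifold}\label{sec:general}

\subsection{Conventions and an expansion}
Let $E$ be the real eigenspace of $\lambda_1$ and let $N=\dim E$. For a function $F$, we denote by $F_\nu$ its orthogonal projection to the eigenspace of an eigenvalue $\nu$. For $f\in E$ we put
\[
\sigma=\int f^2,\qquad \Gamma=|\nabla f|^2,\qquad D(f)=\sigma^2-\frac13\int f^4 .
\]
The product rule and integration by parts give
\begin{gather}
\Delta(f^2)=2\lambda_1f^2-2\Gamma,\label{eq:square}\\
\int\Gamma=\lambda_1\sigma,\qquad \int f\,\Gamma=\frac{\lambda_1}2\int f^3,\qquad \int f^2\,\Gamma=\frac{\lambda_1}3\int f^4.\label{eq:parts}
\end{gather}

Set $I_p(u)=(\|u\|_p^2-\|u\|_2^2)/(p-2)$ for $p>2$ and $I_2(u)=\frac12\int u^2\log(u^2/\|u\|_2^2)$. Then $M$ is $p$-tight if and only if $\lambda_1I_p(u)\leq\int|\nabla u|^2$ for all $u$. If $\int w=0$, Taylor's formula gives, for every $p\geq2$,
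\begin{multline}\label{eq:taylor}
I_p(1+w)=\int w^2+\frac{p-1}3\int w^3+\frac{(p-1)(p-3)}{12}\int w^4\\
-\frac{(p-1)^2}4\Bigl(\int w^2\Bigr)^2+O(\|w\|_\infty^5).
\end{multline}
Tightness is unaffected by rescaling the metric, so we are free to normalize $\lambda_1$.

\subsection{Third and fourth moments}
The first assertion below is the classical obstruction mentioned in the Introduction.

\begin{lemma}\label{lem:basic}
Suppose that $M$ is $p$-tight and that $\lambda_1=1$. Then every $f\in E$ satisfies $\int f^3=0$, and for every smooth real function $h$ we have
\begin{equation}\label{eq:basic}
\Bigl(\sigma+\int h\Bigr)^2-\frac13\int f^4+\int\bigl(|\nabla h|^2-h^2-2h\Gamma\bigr)\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be smooth with $\int g=0$ and put $w=\epsilon f+(p-1)\epsilon^2g$. By \eqref{eq:taylor}, the non-negative quantity $\int|\nabla w|^2-I_p(1+w)$ equals
\begin{multline*}
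-\frac{p-1}3\,\epsilon^3\int f^3\\
+(p-1)^2\epsilon^4\left[\int\bigl(|\nabla g|^2-g^2-f^2g\bigr)+\frac{\sigma^2}4+\frac{3-p}{12(p-1)}\int f^4\right]+O(\epsilon^5).
\end{multline*}
As $\epsilon$ can have either sign, $\int f^3=0$. It follows that the square bracket is non-negative. Since $(3-p)/(p-1)\leq1$, we obtain
\[
\int\bigl(|\nabla g|^2-g^2-f^2g\bigr)+\frac{\sigma^2}4+\frac1{12}\int f^4\geq0 .
\]
Now take $g=F-\int F$ with $F=\frac12f^2+h$. The left-hand side becomes
\[
\int\bigl(|\nabla F|^2-F^2-f^2F\bigr)+\Bigl(\sigma+\int h\Bigr)^2+\frac1{12}\int f^4 .
\]
By \eqref{eq:square} and \eqref{eq:parts},
\begin{align*}
\int|\nabla F|^2&=\frac13\int f^4+2\int h(f^2-\Gamma)+\int|\nabla h|^2,\\
\int(F^2+f^2F)&=\frac34\int f^4+2\int hf^2+\int h^2 .
\end{align*}
Substituting these gives \eqref{eq:basic}.
\end{proof}

\begin{corol}\label{cor:moments}
If $M$ is $p$-tight, then every non-zero $f\in E$ satisfies the following conditions:
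\begin{enumerate}[label={T\arabic*.},ref={T\arabic*}]
\item\label{T1} $\int f^3=0$;
\item\label{T2} $D(f)>0$;
\item\label{T3} $\displaystyle D(f)\geq\sum_{\nu>\lambda_1}\frac{(\nu-2\lambda_1)^2}{4\lambda_1(\nu-\lambda_1)}\,\|(f^2)_\nu\|_2^2$, the sum being over distinct eigenvalues.
\end{enumerate}
\end{corol}

\begin{proof}
The conditions are scale invariant, so let $\lambda_1=1$. We have already proved \eqref{T1}.

The function $\Gamma$ vanishes at a maximum of $f$ and is not identically zero, so it is not constant. Taking $h=\beta(\Gamma-\sigma)$ in \eqref{eq:basic} yields $D(f)\geq2\beta\|\Gamma-\sigma\|_2^2-O(\beta^2)$. For small $\beta>0$ this proves \eqref{T2}.

Finally, let $h=\sum_{\nu>1}c_\nu(f^2)_\nu$ be a finite sum. By \eqref{eq:square} we have $\Gamma_\nu=(1-\nu/2)(f^2)_\nu$. Hence \eqref{eq:basic} reads
\[
D(f)+\sum_{\nu>1}\bigl((\nu-1)c_\nu^2+(\nu-2)c_\nu\bigr)\|(f^2)_\nu\|_2^2\geq0 .
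\]
Minimizing over each $c_\nu$ gives \eqref{T3}.
\end{proof}

\subsection{A bound on the multiplicity}
We next apply Lemma \ref{lem:basic} to all first eigenfunctions at once.

\begin{thm}\label{thm:mult}
If $M$ is $p$-tight and $\Ric\geq\kappa$, then
\[
N\leq\Bigl(3-\frac{2\kappa}{\lambda_1}\Bigr)n .
\]
\end{thm}

\begin{proof}
Let $\lambda_1=1$. Then $\kappa<1$ by the Lichnerowicz estimate. Choose an orthonormal basis $f_1,\dots,f_N$ of $E$ and put $f=\sum_i\xi_if_i$, where the $\xi_i$ are independent standard Gaussian variables. Recall that for symmetric matrices $A$ and $B$,
\begin{equation}\label{eq:cov}
\Cov(\xi^TA\xi,\,\xi^TB\xi)=2\tr(AB).
\end{equation}
In particular, two non-negative quadratic forms in $\xi$ have non-negative covariance.

Consider the tensor $Q=\sum_idf_i\otimes df_i$. At each point, $\Gamma$ has mean $\tr Q$ and variance $2|Q|^2$. Since $\int\tr Q=N$, the Cauchy--Schwarz inequality gives
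\[
S:=\int|Q|^2\geq\frac{N^2}{n}.
\]

We take the expectation of \eqref{eq:basic} with
\[
h=\beta(\Gamma-\tr Q),\qquad \beta=\frac1{2(1-\kappa)}>0 .
\]
The variable $\sigma=|\xi|^2$ has mean $N$ and variance $2N$, and $\int h=\beta(\sigma-N)$. Therefore
\begin{align*}
\Ex\Bigl(\sigma+\int h\Bigr)^2&=N^2+2N(1+\beta)^2,\\
\frac13\,\Ex\int f^4&=\int\Bigl(\sum_if_i^2\Bigr)^2\geq N^2,\\
\Ex\int(h^2+2h\Gamma)&=2(\beta^2+2\beta)S .
\end{align*}
For the remaining term, Bochner's formula gives
\[
\Delta\Gamma=2(1-\kappa)\Gamma-2\Psi,\qquad \Psi=|\nabla^2f|^2+\Ric(\nabla f,\nabla f)-\kappa\Gamma .
\]
At each point, $\Psi$ is a non-negative quadratic form in $\xi$. So \eqref{eq:cov} implies
\[
\Ex\int|\nabla h|^2=\beta^2\int\Cov(\Gamma,\Delta\Gamma)\leq4\beta^2(1-\kappa)S=2\beta S .
\]
Adding up, we find $0\leq2N(1+\beta)^2-2\beta(1+\beta)S$. Since $S\geq N^2/n$, this gives $N/n\leq1+1/\beta=3-2\kappa$.
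\end{proof}

\section{Irreducible symmetric spaces}\label{sec:symm}

In this section $M$ is an irreducible symmetric space of compact type and rank $r$, and $\widetilde M=G/K$ is its universal cover. We regard functions on $M$ as functions on $\widetilde M$. This changes neither integrals nor spectral projections.

\subsection{The weight of the first eigenspace}\label{sec:weights}
We recall the facts we need from \cite[Chaps.~I, II, V]{HelgasonGGA} and \cite{Takeuchi}. Let $\Sigma$ be the restricted root system and put $R=2\Sigma$. Denote by $m_\alpha$ the multiplicity of $\alpha/2$ for $\alpha\in R$, by $W$ the Weyl group, and by $\delta$ the half sum of the positive restricted roots, counted with multiplicity.

\begin{enumerate}[label=(\alph*)]
\item By the Cartan--Helgason theorem, $L^2(M)$ is the sum of irreducible $G$-modules $V_\mu$, each occurring once. Here $\mu$ runs over the dominant elements of a lattice which lies between the root lattice and the weight lattice of $R$. It is the weight lattice exactly when $M=\widetilde M$. The Laplacian acts on $V_\mu$ by $(\mu,\mu+2\delta)$.

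\item Restriction to a maximal flat identifies the $K$-invariant functions on $\widetilde M$ with $W$-invariant functions of a variable $t$ in a torus. The Riemannian measure becomes a multiple of $J\,dt$, and $\Delta$ becomes $-J^{-1}\operatorname{div}(J\,\nabla)$, where
\[
J(t)=\prod_{\alpha\in R^+}\bigl|\sin\tfrac12\alpha(t)\bigr|^{m_\alpha}.
\]

\item The zonal spherical function in $V_\mu$ is a linear combination of the orbit sums $\sum_{\nu'\in W\nu}e^{i\nu'(t)}$ with $\nu\leq\mu$ dominant. The coefficient of the orbit sum of $\mu$ is non-zero.
\end{enumerate}

We fix a dominant weight $\mu$ such that $V_\mu$ lies in the complexification of $E$. Then $N\geq\dim V_\mu$. Let $\theta$ denote the dominant root of minimal length in $R$.

\begin{lemma}\label{lem:minimal}
The weight $\mu$ is either minuscule or equal to $\theta$.
\end{lemma}

\begin{proof}
If $\nu<\mu$ are dominant, then
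\[
(\mu,\mu+2\delta)-(\nu,\nu+2\delta)=(\mu-\nu,\mu+\nu+2\delta)>0 .
\]
Since $\mu-\nu$ lies in the root lattice, $V_\nu$ also occurs in $L^2(M)$. Hence $\mu$ is minimal among the non-zero dominant weights. For reduced root systems, the minimal non-zero dominant weights are the minuscule weights and $\theta$; see \cite{Stembridge}. For $BC_r$ the only one is $e_1=\theta$.
\end{proof}

We use Cartan's labels and the multiplicities in \cite[Chap.~X]{HelgasonDG}. The parameters are as follows:
\begin{itemize}
\item $\mathrm{AI}(m)=\SU(m)/\SO(m)$ and $\mathrm{AII}(m)=\SU(2m)/\Sp(m)$;
\item $\mathrm{CI}(r)=\Sp(r)/\U(r)$ and $\mathrm{DIII}(m)=\SO(2m)/\U(m)$;
\item $\mathrm{BDI}(r,s)$, $\mathrm{AIII}(r,s)$ and $\mathrm{CII}(r,s)$, with $r\leq s$, are the oriented real, complex and quaternionic Grassmannians of $r$-planes in dimension $r+s$.
\end{itemize}
We write $\omega_j$ for the fundamental weights of $R$ and $\varpi_j$ for those of $G$, numbered as in \cite{Bourbaki}.

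\subsection{Compact simple Lie groups}
The spaces of type II are the compact connected simple Lie groups with bi-invariant metrics. They can be treated without reference to $R$.

\begin{prop}\label{prop:groups}
A $p$-tight compact connected simple Lie group is isomorphic to $\SU(2)$.
\end{prop}

\begin{proof}
Let $V$ be an irreducible representation whose character $\chi$ has eigenvalue $\lambda_1$. Note that $\dim V\geq2$, and that every integral $\int\chi^a\bar\chi^b$ is a non-negative integer.

Suppose that $\chi$ is not real, and put $f=\chi+\bar\chi$. Then $\sigma=2$. Since $V\otimes V^*$ is reducible, $\int f^4\geq6\int|\chi|^4\geq12$. This contradicts \eqref{T2}.

So $\chi$ is real, and \eqref{T2} for $f=\chi$ says that the space of equivariant endomorphisms of $V\otimes V$ has dimension less than $3$. Thus $\Sym^2V$ and $\Lambda^2V$ are both irreducible. As $V$ is self-dual, one of them is the trivial representation. This forces $\dim V=2$, so the group is $\SU(2)$.
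\end{proof}

From now on $G$ is simple.

\subsection{Large first eigenspaces}
For the metric induced by the Killing form we have $\Ric=\frac12$, and $\lambda_1$ is the Casimir eigenvalue of $V_\mu$, normalized to be $1$ on the adjoint representation. If $M$ is $p$-tight, Theorem \ref{thm:mult} therefore gives
\begin{equation}\label{eq:dimbound}
\dim V_\mu\leq\Bigl(3-\frac1{\lambda_1}\Bigr)n<3n .
\end{equation}
Tables \ref{tab:large} and \ref{tab:border} list pairs $(\widetilde M,\mu)$ together with the highest weight of $V_\mu$ as a $G$-module, read off from the Satake diagram. The dimensions come from Weyl's formula.

\begin{table}[htbp]
\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3pt}
\begin{center}
\begin{tabular}{llllll}
$\widetilde M$ & $n$ & $\mu$ & $V_\mu$ & $\dim V_\mu$ & Range\\
\toprule
AI$(m)$ & $\frac{(m-1)(m+2)}2$ & $\omega_j$ & $2\varpi_j$ & $\geq\frac{m^2(m^2-1)}{12}$ & $m\geq5$\\
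 & & $\theta$ & $2\varpi_1+2\varpi_{m-1}$ & $\frac{m^2(m-1)(m+3)}4$ & $m\geq3$\\
AII$(m)$ & $(m-1)(2m+1)$ & $\omega_j$ & $\varpi_{2j}$ & $\binom{2m}{2j}$ & $m\geq5$\\
 & & $\theta$ & $\varpi_2+\varpi_{2m-2}$ & $m^2(2m+1)(2m-3)$ & $m\geq3$\\
BDI$(r,s)$ & $rs$ & $\omega_r$ & $\Lambda^r$ & $\binom{r+s}r$ & $3\leq r<s$, $s\geq5$\\
BDI$(r,r)$ & $r^2$ & $\omega_{r-1},\omega_r$ & $\Lambda^r_\pm$ & $\frac12\binom{2r}r$ & $r\geq5$\\
 & & $\theta$ & $2\varpi_2$ & $\frac{r(r+1)(2r+1)(2r-3)}3$ & $r\geq4$\\
CI$(r)$ & $r(r+1)$ & $\theta$ & $2\varpi_2$ & $\frac{r(r-1)(2r-1)(2r+3)}3$ & $r\geq3$\\
AIII$(r,r)$ & $2r^2$ & $\theta$ & $\varpi_2+\varpi_{2r-2}$ & $r^2(2r+1)(2r-3)$ & $r\geq3$\\
CII$(r,r)$ & $4r^2$ & $\theta$ & $\varpi_4$ & $\binom{4r}4-\binom{4r}2$ & $r\geq3$\\
DIII$(2r)$ & $2r(2r-1)$ & $\theta$ & $\Lambda^4$ & $\binom{4r}4$ & $r\geq3$\\
\midrule
EI & $42$ & $\omega_1,\omega_6;\ \theta$ & $2\varpi_1,2\varpi_6;\ 2\varpi_2$ & $351;\ 2430$ & \\
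EII & $40$ & $\theta$ & $\varpi_1+\varpi_6$ & $650$ & \\
EIV & $26$ & $\theta$ & $\varpi_1+\varpi_6$ & $650$ & \\
EV & $70$ & $\omega_7;\ \theta$ & $2\varpi_7;\ 2\varpi_1$ & $1463;\ 7371$ & \\
EVI & $64$ & $\theta$ & $\varpi_6$ & $1539$ & \\
EVII & $54$ & $\theta$ & $\varpi_6$ & $1539$ & \\
EVIII & $128$ & $\theta$ & $2\varpi_8$ & $27000$ & \\
EIX & $112$ & $\theta$ & $\varpi_1$ & $3875$ & \\
FI & $28$ & $\theta$ & $2\varpi_4$ & $324$ & \\
G & $8$ & $\theta$ & $2\varpi_1$ & $27$ & \\
\bottomrule
\end{tabular}
\end{center}
\caption{Pairs with $\dim V_\mu>3n$. In types AI and AII the index satisfies $2\leq j\leq m-2$.}\label{tab:large}
\end{table}

\begin{table}[htbp]
\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{center}
\begin{tabular}{lllllll}
$\widetilde M$ & $n$ & $\mu$ & $V_\mu$ & $\dim V_\mu$ & $\lambda_1$ & $(3-1/\lambda_1)n$\\
\toprule
BDI$(3,4)$ & $12$ & $\omega_3$ & $\Lambda^3$ & $35$ & $6/5$ & $26$\\
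CII$(2,2)$ & $16$ & $\theta$ & $\varpi_4$ & $42$ & $6/5$ & $104/3$\\
AII$(4)$ & $27$ & $\omega_2$ & $\varpi_4$ & $70$ & $9/8$ & $57$\\
\midrule
BDI$(2,s)$, $s\geq5$ & $2s$ & $\omega_2$ & adjoint & $\binom{s+2}2$ & $1$ & $4s$\\
DIII$(m)$, $m\geq5$ & $m(m-1)$ & $e_1$ & adjoint & $m(2m-1)$ & $1$ & $2m(m-1)$\\
EIII & $32$ & $e_1$ & adjoint & $78$ & $1$ & $64$\\
EVII & $54$ & $e_1$ & adjoint & $133$ & $1$ & $108$\\
\bottomrule
\end{tabular}
\end{center}
\caption{Further pairs with $\dim V_\mu>(3-1/\lambda_1)n$.}\label{tab:border}
\end{table}

Each line of the two tables violates \eqref{eq:dimbound}, which proves the following.

\begin{prop}\label{prop:tables}
If $(\widetilde M,\mu)$ appears in Table \ref{tab:large} or Table \ref{tab:border}, then $M$ is not $p$-tight.
\end{prop}

\subsection{The first fundamental weight in type $A$}
Suppose that $R=A_{m-1}$ with $m\geq3$, and write $m_\alpha=2k$. Then $k=\frac12$, $2$ or $4$. In the usual coordinates $z_1,\dots,z_m$ of modulus one and product one, $J$ is proportional to $\prod_{i<j}|z_i-z_j|^{2k}$. The zonal spherical functions are multiples of the Jack polynomials with parameter $1/k$. We need the first three of them,
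\[
P_1=\sum_iz_i,\qquad P_{11}=\sum_{i<j}z_iz_j,\qquad P_2=P_1^2-\gamma P_{11},\qquad\text{where }\gamma=\frac2{1+k}.
\]
Their weights are $\omega_1$, $\omega_2$ and $2\omega_1$. Put $y=1+k(m-1)$. The norm formula \cite[Chap.~VI, (10.37)]{Macdonald} gives
\begin{equation}\label{eq:jack}
\tau:=\|P_1\|_2^2=\frac my,\qquad A:=\|P_2\|_2^2=\gamma\tau\,\frac{y+k}{y+1},\qquad B:=\|\gamma P_{11}\|_2^2=\gamma\tau\,\frac{m-1}{y-k}.
\end{equation}

\begin{prop}\label{prop:typeA}
If $R=A_{m-1}$ with $m\geq3$ and $\mu$ is $\omega_1$ or $\omega_{m-1}$, then $M$ is not $p$-tight.
\end{prop}

\begin{proof}
In both cases $f=P_1+\bar P_1$ belongs to $E$, and $\sigma=2\tau$. We have
\begin{equation}\label{eq:fA}
f^2=(P_2+\bar P_2)+\gamma(P_{11}+\bar P_{11})+2|P_1|^2 .
\end{equation}
The function $|P_1|^2$ lies in $V_0\oplus V_\theta$. So the three terms in \eqref{eq:fA} involve different weights and are mutually orthogonal.

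If $m=3$, then $P_{11}=\bar P_1$ and the middle term is $\gamma f$. Hence $\int f^3=\gamma\sigma>0$, and \eqref{T1} fails.

Let $m\geq4$. The square norm of the middle term is $2B$ for $m\geq5$ and $4B$ for $m=4$. Since $\int|P_1|^4=A+B$, it follows that $\int f^4\geq6(A+B)$. Using \eqref{eq:jack} and $m=(y-1+k)/k$, we get
\begin{equation}\label{eq:DA}
D(f)\leq4\tau^2-2(A+B)=\frac{4\tau(1-k)}{y(y+1)(y-k)} .
\end{equation}
For $k\geq1$ this contradicts \eqref{T2}.

It remains to consider $k=\frac12$. Then $B=8\tau(m-1)/(3m)$, and \eqref{eq:DA} reads
\[
D(f)\leq\frac{16\tau}{m(m+1)(m+3)} .
\]
The eigenvalue of $V_{\omega_j}$ is proportional to $j(m-j)$. Thus $P_{11}$ has eigenvalue $\nu=2\lambda_1(m-2)/(m-1)>\lambda_1$, and $\|(f^2)_\nu\|_2^2\geq2B$. Condition \eqref{T3} would give
\[
D(f)\geq\frac{2B}{(m-1)(m-3)}=\frac{16\tau}{3m(m-3)} .
\]
The two estimates are incompatible, because $(m+1)(m+3)>3(m-3)$.
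\end{proof}

\subsection{The weight $e_1$}\label{sec:e1}
Suppose now that $R$ is of type $B_r$, $C_r$, $D_r$ or $BC_r$ and that $\mu=e_1$. We scale the metric so that $e_1,\dots,e_r$ are orthonormal. Let $m_1$, $m_2$ and $2k$ be the multiplicities of $e_i$, $2e_i$ and $e_i\pm e_j$, a missing root having multiplicity zero. In rank one we put $k=0$. Define
\[
a=\frac{m_1+m_2+1}2,\qquad b=\frac{m_2+1}2 .
\]
On symmetric functions of the variables $x_i=\cos t_i$, the Laplacian is given by
\[
-\Delta=\sum_i\Bigl((1-x_i^2)\partial_i^2+\bigl(b-a-(a+b)x_i\bigr)\partial_i\Bigr)+2k\sum_{i\neq j}\frac{1-x_i^2}{x_i-x_j}\,\partial_i ,
\]
and $\langle\nabla u,\nabla v\rangle=\sum_i(1-x_i^2)\,\partial_iu\,\partial_iv$. Let $p_j=\sum_ix_i^j$ and $\lambda=a+b+2k(r-1)$. Applying the operator to these power sums, we find
\begin{align}
\Delta p_1&=\lambda p_1+(a-b)r,\label{eq:p1}\\
\Delta p_2&=2(\lambda+1-k)p_2+2kp_1^2+2(a-b)p_1-2r(1+kr-k),\label{eq:p2}\\
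\Delta p_3&=3(\lambda+2-2k)p_3+6kp_1p_2+3(a-b)p_2-6(1+kr-k)p_1.\label{eq:p3}
\end{align}
Hence $\lambda_1=\lambda$, and the zonal function in $E$ is
\[
f=p_1+\frac{(a-b)r}\lambda,\qquad\text{with}\qquad\Gamma=r-p_2 .
\]

\begin{prop}\label{prop:skew}
Let $\mu=e_1$. Suppose that $M$ has rank one and $m_1>0$, or that $\widetilde M$ is one of $\mathrm{BDI}(r,s)$, $\mathrm{AIII}(r,s)$, $\mathrm{CII}(r,s)$ with $2\leq r<s$. Then $M$ is not $p$-tight.
\end{prop}

\begin{proof}
Since $\lambda-2kr=a+b-2k$, we can rewrite \eqref{eq:p2} as
\begin{equation}\label{eq:Gamma}
\Delta\Gamma=2(\lambda+1-k)\Gamma-2kf^2-\frac{2(a-b)(a+b-2k)}\lambda\,f+\text{const}.
\end{equation}
If \eqref{T1} holds, then $f$ is orthogonal to $f^2$, to $\Gamma$ by \eqref{eq:parts}, and hence to $\Delta\Gamma$. Pairing \eqref{eq:Gamma} with $f$ then gives $(a-b)(a+b-2k)=0$.

In all the cases listed, $a-b=m_1/2>0$. In rank one, $a+b-2k=a+b>0$. For the three Grassmannians, the triple $(m_1,m_2,2k)$ is $(s-r,0,1)$, $(2(s-r),1,2)$ and $(4(s-r),3,4)$ respectively. In each case $a+b-2k=m_1/2>0$. So \eqref{T1} fails.
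\end{proof}

When $m_1=0$ the third moment vanishes, and we need the fourth. Put
\[
U=f^2-\sigma,\qquad V=\Gamma-\lambda\sigma,\qquad\eta=\lambda-2kr=2a-2k,\qquad D=D(f).
\]

\begin{lemma}\label{lem:fourth}
Suppose that $r\geq2$ and $m_1=0$. Then $U+V$ and $kU-V$ are eigenfunctions with eigenvalues $2\lambda-2k$ and $2\lambda+2$. Moreover,
\begin{equation}\label{eq:D}
(\lambda+3)(\lambda-3k)(\lambda+1-k)\,D=2k\sigma^2\,\frac{(1-k)(\lambda^2+3\eta^2)+4(\eta^2-k)\lambda}{\lambda^2-\eta^2}.
\end{equation}
\end{lemma}

\begin{proof}
Here $a=b$ and $f=p_1$. The functions $U$ and $V$ have mean zero, so \eqref{eq:square} and \eqref{eq:Gamma} become
\[
\Delta U=2\lambda U-2V,\qquad\Delta V=2(\lambda+1-k)V-2kU .
\]
This gives the first assertion. By \eqref{eq:parts} we also have
\begin{equation}\label{eq:UV}
\int U^2=2\sigma^2-3D,\qquad\int UV=-\lambda D .
\end{equation}
Integrating \eqref{eq:p2} and using $\int p_2=r-\lambda\sigma$, we obtain $(\lambda+1)(\lambda-k)\sigma=r(\lambda-kr)$, that is,
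\begin{equation}\label{eq:sigma}
4k(\lambda+1)(\lambda-k)\,\sigma=\lambda^2-\eta^2 .
\end{equation}

We now compute $\int fp_3$ in two ways. Pairing \eqref{eq:p3} with $f$ and using $\int f^2p_2=r\sigma-\lambda(\sigma^2-D)$ gives
\[
(\lambda+3-3k)\int fp_3=3(1-k)\sigma+3k\lambda(\sigma^2-D).
\]
On the other hand, $\langle\nabla f,\nabla\Gamma\rangle=2p_3-2p_1$ and $\int f\langle\nabla f,\nabla\Gamma\rangle=\frac12\int U\,\Delta V$. By \eqref{eq:UV}, this gives
\[
2\int fp_3=2\sigma-2k\sigma^2-\bigl(\lambda(\lambda+1-k)-3k\bigr)D .
\]
Eliminating $\int fp_3$, we arrive at
\[
(\lambda+3)(\lambda-3k)(\lambda+1-k)\,D=2\lambda\sigma-2k(4\lambda+3-3k)\sigma^2 .
\]
Writing $2\lambda\sigma=2\lambda\sigma^2/\sigma$ and substituting \eqref{eq:sigma} for the denominator yields \eqref{eq:D}.
\end{proof}

\begin{prop}\label{prop:kurt}
Let $\mu=e_1$. If $\widetilde M$ is $\mathrm{AIII}(r,r)$, $\mathrm{CII}(r,r)$ or $\mathrm{CI}(r)$ with $r\geq2$, or $\mathrm{BDI}(r,r)$ with $r\geq3$, then $M$ is not $p$-tight.
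\end{prop}

\begin{proof}
In all four cases $m_1=0$ and $\lambda>3k$. We evaluate \eqref{eq:D}.

\begin{description}
\item[AIII] Here $(k,\eta,\lambda)=(1,0,2r)$. The numerator in \eqref{eq:D} is $-4\lambda$, so \eqref{T2} fails.

\item[CII] Here $(k,\eta,\lambda)=(2,0,4r)$. The numerator is $-\lambda^2-8\lambda$, so \eqref{T2} fails again.

\item[CI] Here $(k,\eta,\lambda)=(\frac12,1,r+1)$, and
\[
D=\frac{2\sigma^2}{(\lambda-1)(2\lambda-3)(2\lambda+1)} .
\]

\item[BDI] Here $(k,\eta,\lambda)=(\frac12,0,r)$, and
\[
D=\frac{2(\lambda-4)\sigma^2}{\lambda(\lambda+3)(2\lambda-3)(2\lambda+1)}\leq\frac{2\sigma^2}{(\lambda-1)(2\lambda-3)(2\lambda+1)} .
\]
\end{description}

In the last two cases $\lambda\geq3$. The identity
\[
(\lambda-1)(2\lambda-3)(2\lambda+1)-(6\lambda^2-5\lambda+3)=2\lambda(2\lambda-1)(\lambda-3)
\]
therefore shows that
\begin{equation}\label{eq:upper}
(6\lambda^2-5\lambda+3)\,D\leq2\sigma^2 .
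\end{equation}

By Lemma \ref{lem:fourth}, the spectral decomposition of $f^2$ is
\[
f^2=\sigma+\tfrac23(U+V)+\tfrac23\bigl(\tfrac12U-V\bigr),
\]
with eigenvalues $0$, $2\lambda-1$ and $2\lambda+2$. The last term is not zero, since $\frac12U-V$ differs from $\frac12p_1^2+p_2$ by a constant. By \eqref{eq:UV}, the middle term has square norm
\[
\frac23\int U(U+V)=\frac23\bigl(2\sigma^2-(\lambda+3)D\bigr).
\]
So \eqref{T3} would imply the strict inequality
\[
D>\frac{2\sigma^2-(\lambda+3)D}{6\lambda(\lambda-1)},
\]
which is the negation of \eqref{eq:upper}.
\end{proof}

\subsection{The classification}
It remains to check that no case has been left out.

\begin{thm}\label{thm:main}
For an irreducible symmetric space $M$ of compact type, the following are equivalent:
\begin{enumerate}[label=\arabic*.]
\item $M$ is $p$-tight for some $p$;
\item $M$ is $p$-tight for every $p$;
\item $M$ is a round sphere.
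\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:sphere}, we only need to show that a $p$-tight space is a sphere. For type II this is Proposition \ref{prop:groups}. For type I we go through the root systems, using Lemma \ref{lem:minimal}.

\begin{description}
\item[Rank one] If $\mu$ is minuscule, then $R$ is reduced and $M=\widetilde M$ is a sphere. Otherwise $\mu$ is a root, which we may call $e_1$. Then $m_1>0$ and Proposition \ref{prop:skew} applies.

\item[Type $A_{m-1}$, $m\geq3$] The spaces are AI, AII and EIV. The weights $\omega_1$ and $\omega_{m-1}$ are excluded by Proposition \ref{prop:typeA}. The other fundamental weights and $\theta$ appear in the tables, except for $\omega_2$ on $\mathrm{AI}(4)$. This is the weight $e_1$ on $\mathrm{BDI}(3,3)$, which is excluded by Proposition \ref{prop:kurt}.

\item[Type $B_r$, $r\geq2$] We consider $\mathrm{BDI}(r,s)$ with $r<s$. The weight $\theta=e_1$ is excluded by Proposition \ref{prop:skew}. The minuscule weight $\omega_r$ appears in the tables unless $(r,s)$ is $(2,3)$ or $(2,4)$. In these two cases it is the weight $e_1$ on $\mathrm{CI}(2)$ or $\mathrm{AIII}(2,2)$, and Proposition \ref{prop:kurt} applies.

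\item[Type $C_r$, $r\geq2$] The spaces are $\mathrm{CI}(r)$, $\mathrm{AIII}(r,r)$, $\mathrm{CII}(r,r)$, $\mathrm{DIII}(2r)$ and EVII. Among them, $\mathrm{CI}(2)$, $\mathrm{AIII}(2,2)$ and $\mathrm{DIII}(4)$ are $\mathrm{BDI}(2,s)$ for $s=3,4,6$, and have just been treated. For the others, $\theta=e_1+e_2$ appears in the tables. The minuscule weight $e_1$ is excluded by Proposition \ref{prop:kurt} for CI, AIII and CII, and by Table \ref{tab:border} for DIII and EVII.

\item[Type $BC_r$, $r\geq2$] Here $\mu=e_1$. The Grassmannians AIII and CII are excluded by Proposition \ref{prop:skew}. The spaces $\mathrm{DIII}(2r+1)$ and EIII appear in Table \ref{tab:border}.

\item[Type $D_r$, $r\geq4$] The space is $\mathrm{BDI}(r,r)$. The weight $e_1$ is excluded by Proposition \ref{prop:kurt}. So are $\omega_3$ and $\omega_4$ when $r=4$, by triality. The remaining weights appear in Table \ref{tab:large}.

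\item[Exceptional types] The spaces are EI, EII, EV, EVI, EVIII, EIX, FI and G. All the possible weights appear in Table \ref{tab:large}.
\end{description}
Since Proposition \ref{prop:tables} excludes every entry of the tables, the proof is complete.
\end{proof}

\section{Beyond the irreducible case}\label{sec:beyond}

\subsection{Products and K\"ahler--Einstein manifolds}
Theorem \ref{thm:main} also restricts the reducible spaces which can be tight.

\begin{corol}
Let $M=M_1\times\dots\times M_\ell$ be a Riemannian product of irreducible symmetric spaces of compact type. If $M$ is $p$-tight, then every factor with $\lambda_1(M_i)=\lambda_1(M)$ is a round sphere.
\end{corol}

\begin{proof}
Testing on functions of one factor gives $\Lambda_p(M)\leq\Lambda_p(M_i)$. So a factor with $\lambda_1(M_i)=\lambda_1(M)$ is $p$-tight.
\end{proof}

For $p=2$ the constant of a product is the minimum of the constants of its factors \cite{Gross}, so all products of round spheres are $2$-tight. In the non-symmetric setting, Theorem \ref{thm:mult} gives the following.

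\begin{corol}
Let $M$ be a closed K\"ahler--Einstein manifold of positive scalar curvature and real dimension $n$. If its isometry group has dimension greater than $2n$, then $\Lambda_p<\lambda_1$ for every $p$.
\end{corol}

\begin{proof}
Let $\Ric=\kappa$. By the theorems of Lichnerowicz and Matsushima \cite[Chap.~11]{Besse}, we have $\lambda_1\geq2\kappa$, and the eigenspace of $2\kappa$ is isomorphic to the space of Killing fields. Thus $\lambda_1=2\kappa$ and $N>2n$. Theorem \ref{thm:mult} shows that $M$ is not $p$-tight.
\end{proof}

We do not know which non-symmetric homogeneous spaces are tight.

\subsection{A semilinear equation}
For $p>2$ and $c>0$, consider the equation
\begin{equation}\label{eq:pde}
\Delta u+cu=u^{p-1},\qquad u>0 .
\end{equation}
Its constant solution is non-degenerate for $c<\lambda_1/(p-2)$. On a round sphere and for subcritical $p$, it is the only solution in this range \cite{BVV}. No other irreducible symmetric space behaves in this way.

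\begin{corol}
Let $M$ be an irreducible symmetric space of compact type other than a round sphere, and let $2<p<2n/(n-2)$. Then \eqref{eq:pde} has a non-constant solution for every $c$ in the non-empty interval $\Lambda_p/(p-2)<c<\lambda_1/(p-2)$.
\end{corol}

\begin{proof}
The interval is non-empty by Theorem \ref{thm:main}. For $c>\Lambda_p/(p-2)$, the infimum of $\bigl(\int|\nabla u|^2+c\int u^2\bigr)/\|u\|_p^2$ is smaller than $c$, which is its value on the constants. Since $p$ is subcritical, the infimum is attained by a smooth positive function. This function is not constant, and a multiple of it solves \eqref{eq:pde}.
\end{proof}

\end{document}
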